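\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cV{\mathcal V}
\def\cT{\mathcal T}
\def\cC{\mathcal C}
\def\cA{\mathcal A}
\def\tO{\tilde O}
\def\ii{\mathrm i}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ls{\lesssim}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Scal{\operatorname{Scal}}
\def\HS{\mathrm{HS}}
\begin{document}

\title{Fourier Series Path Integrals in Curved Space:\\ A Proof of Mode Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mode regularization gives a meaning to the informal measure $Z^{-1}e^{-E(x)/2}\mathcal Dx$ on paths in a Riemannian metric $g$ by keeping $N$ terms of the Fourier series of the path. This produces finite dimensional measures $\nu_N$. Bastianelli, Schalm and van Nieuwenhuizen found in perturbation theory that the scheme requires the counterterm $W=\frac18\Scal+\frac1{24}|\Gamma|^2$, and asked for a justification from first principles. For every uniformly positive metric on $\R^d$ with bounded derivatives, we prove that
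\[
d\nu_N(x)\rightarrow e^{-\int_0^1W(x(t))dt}\,d\nu(x)\quad\text{as }N\to\infty,
\]
where $\nu$ is the Wiener measure of $g$. We also prove that, with the counterterm, the integral with fixed end points converges to the heat kernel. Scalar and vector potentials are allowed, and neither the time nor the curvature needs to be small.
\end{abstract}

\section{Introduction}

Consider a particle of unit mass in $\R^d$, equipped with a Riemannian metric $g$. We assume throughout that $g\ge cI$ for some $c>0$, and that $g$ and its derivatives of all orders are bounded. Every metric on a torus lifts to such a metric. Let $\triangle$ be the Laplacian of $g$. Feynman's prescription for the heat kernel of $\hat H=-\frac12\triangle+V$ is
\begin{equation}\label{e.formal}
e^{-\hat H}(o,o')=\text{``}\frac1Z\int_{x(0)=o,\ x(1)=o'}e^{-\frac12E(x)-\int_0^1V(x)dt}\,\mathcal Dx\text{''},\qquad E(x)=\int_0^1g(x',x')\,dt .
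\end{equation}
We take the time to be $1$, since other times are obtained by scaling $g$ and $V$.

There are two classical ways to make this integral finite dimensional \cite{FH}. One is to slice time. The other, called mode regularization, is to truncate the Fourier series of the path. In curved space it takes the following form \cite{BSN}.

\begin{defn}
Let $e_0=1$, $e_k=\sqrt2\cos k\pi t$ and $s_k=\sqrt2\sin k\pi t$. Let $H_N$ be the space of paths
\[
x(t)=o+tv_0+\sum_{k=1}^{N-1}\frac{v_k}{k\pi}s_k(t),\qquad v_k\in\R^d .
\]
Let $\mathcal G_N(x)$ be the block matrix with entries $\int_0^1g(x(t))s_j(t)s_k(t)\,dt$, $1\le j,k<N$. Define a measure on $H_N$ by
\[
d\nu_N=(2\pi)^{-Nd/2}e^{-\frac12E(x)}\sqrt{\det\mathcal G_N(x)}\,\sqrt{\det g(x(1))}\;dv_0\cdots dv_{N-1}.
\]
\end{defn}

The factor $\sqrt{\det\mathcal G_N}$ is the result of integrating out the Lee--Yang ghosts of \cite{BSN}. Up to a constant, it is the Riemannian volume density of the $L^2$ metric on the paths in $H_N$ with given end points. The other determinant is the volume density at the end point.

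\begin{defn}
Let $\Gamma^j_{kl}$ be the Christoffel symbols of $g$ and $\Scal$ its scalar curvature, positive on spheres. Put
\[
W=\frac18\Scal+\frac1{24}|\Gamma|^2,\qquad |\Gamma|^2=g_{jj'}g^{kk'}g^{ll'}\Gamma^j_{kl}\Gamma^{j'}_{k'l'} .
\]
Let $\nu$ be the law on $C([0,1],\R^d)$ of the diffusion with generator $\frac12\triangle$ started at $o$.
\end{defn}

The function $W$ depends on the coordinates, and so does $H_N$. Our result is the following.

\begin{thm}\label{t.main}
Let $\alpha$ be a real one-form and $V$ a real function on $\R^d$, both bounded together with all their derivatives. Let $z\in\mathbb C$.
\begin{enumerate}
\item For every bounded continuous function $f$ on $C([0,1],\R^d)$,
\[
\lim_{N\to\infty}\int_{H_N}f(x)\,e^{z\int\alpha(x)x'dt}\,d\nu_N=\int f(x)\,e^{z\int\alpha(x)\circ dx-\int_0^1W(x)dt}\,d\nu ,
\]
where $\circ\,dx$ denotes the Stratonovich integral.
\item Let $\hat H=-\frac12(\nabla+z\alpha)^2+V$. For all $o,o'\in\R^d$,
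\[
\lim_{N\to\infty}\frac1{(2\pi)^{Nd/2}}\int_{x(1)=o'}e^{-\frac12E(x)+z\int\alpha(x)x'dt-\int(V-W)(x)dt}\sqrt{\det\mathcal G_N(x)}\;dv_1\cdots dv_{N-1}
\]
exists and equals $e^{-\hat H}(o,o')$, the heat kernel with respect to Riemannian volume.
\end{enumerate}
\end{thm}

\subsection{Known Results}

Mode regularization in curved space was developed to compute trace anomalies; see \cite{BN}. The counterterm $-W$ was found in \cite{BSN} by a two loop expansion. (The opposite sign convention for curvature is used there.) The authors argue by power counting that no further correction is needed. They remark that a derivation from the operator $e^{-\hat H}$ ``looks quite difficult'', and that ``it would be interesting to justify mode regularization from first principles''. Bastianelli and Corradini \cite{BC} checked the transition amplitude through three loops. These results concern coefficients of a formal series, and we know of no earlier proof that the integrals converge. Theorem \ref{t.main} provides the justification asked for, in imaginary time.

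Time slicing is much better understood. Andersson and Driver \cite{AD} proved that two natural volume measures on piecewise geodesic paths lead to Wiener measure, with weights $1$ and $e^{-\frac16\int\Scal}$. They also mention the perturbative claims about noncovariant corrections. The volumes induced by the $H^1$ and $L^2$ metrics were treated, under curvature assumptions, by Lim \cite{Lim} and Laetsch \cite{La}. Heat kernel formulas appear in \cite{BP,Lu}. All of these rely on the fact that a piecewise geodesic can be built one time step after another. A Fourier cutoff couples all times, and $\nu_N$ has no Markov property.

We use a technique from \cite{AD,Lim}: compare the measure with a scheme whose limit is known, prove uniform integrability, and then compute the limit of the density. Here the comparison is made only after integrating out the modes above $N^{1-\kappa}$, as in a single step of Wilson's renormalization group. The reference scheme is a stochastic Adams--Bashforth method. It is a probability measure by construction, and on low modes it matches $\nu_N$ to high order. The constant $-\frac1{12}$ in Lemma \ref{l.I} is the loop integral $I_2$ of \cite{BSN}.

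\section{Finite Dimensional Approximations}

\begin{notation}
Until the last step of the proof we take $z=1$ and write $\nu_N^\alpha=e^{\int\alpha(x)x'dt}\nu_N$. We identify $x\in H_N$ with its velocity $v=\sum_{k<N}v_ke_k$. Velocities form a space $\cV$ with the $L^2$ norm $\|\cdot\|$. The two parts of Theorem \ref{t.main} are treated together. In the \emph{free case} $dv$ is Lebesgue measure on $\cV$. In the \emph{pinned case} it is Lebesgue measure on $\{v_0=o'-o\}$. Every measure given by a density is understood accordingly.

We write $A\ls B$, or $A=\tO(B)$, if $|A|\le c(\log N)^{c}B$. Constants may depend on $g,\alpha,V,o'-o$ and on a parameter $\kappa\in(0,\frac1{100}]$. Put
\[
K=\lceil N^{1-\kappa}\rceil,\qquad M=\lceil N^{1-\kappa/2}\rceil,\qquad \eps=N^{-\kappa/2},\qquad L=[0,K),\qquad H=[K,N).
\]
For an interval $I$ of integers, $P_I$ projects onto the modes $k\in I$. We write $v_L=P_Lv$, $v_H=P_Hv$ and $\cV_H=P_H\cV$.
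\end{notation}

\subsection{A Reference Measure}

Let $h=1/N$ and $t_j=(j-\frac12)h$. Let $m_0$ be Lebesgue measure on $[0,1]$ and $m_1=h\sum_{j=1}^N\delta_{t_j}$. The functions $e_0,\dots,e_{N-1}$ are orthonormal for both measures. In particular $\cV=L^2(m_1)$. Define one-forms and a vector field by
\[
\beta_l=g^{jk}\partial_jg_{kl},\qquad \omega_0=\alpha+\tfrac14\,d\log\det g,\qquad \omega_1=\omega_0-\tfrac12\beta,\qquad b=g^{-1}\omega_1 .
\]
Then $b^l=\alpha^l-\frac12g^{jk}\Gamma^l_{jk}$ is the drift of $\mathcal L=\frac12\triangle+\alpha\cdot\nabla$. Let $p=\lceil4/\kappa\rceil$. By solving a Vandermonde system, choose real $c_1,\dots,c_p$ such that
\begin{equation}\label{e.psi}
\psi(w):=\frac1{e^w-1}+\sum_{r=1}^pc_re^{-rw}=\frac1w+O(w^p)\quad\text{as }w\to0 .
\end{equation}

\begin{defn}
Given a standard Brownian motion $B$ in $\R^d$, define recursively for $j=1,\dots,N$
\[
y_j=o+h\sum_{l<j}v(t_l)+h\sum_{r=1}^{p\wedge(j-1)}c_rv(t_{j-r}),\qquad
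v(t_j)=b(y_j)+g(y_j)^{-1/2}\,\frac{B_{jh}-B_{(j-1)h}}h .
\]
Let $\rho_N$ be the measure whose density is that of the random vector $v\in\cV$.
\end{defn}

\subsection{Comparing $\nu_N$ and $\rho_N$}

We now put both measures into the same form, indexed by $i=0,1$. Let $P_i$ be the orthogonal projection of $L^2(m_i)$ onto $\cV$. Applied to a general function, $P_I$ means $P_IP_i$. For a matrix function $G$, let $A_i(G)$ be the operator $v\mapsto P_i(Gv)$ on $\cV$. Define
\[
J_ie_0=t,\qquad J_ie_k=\sqrt2\operatorname{Re}\big(\varphi_i(k)e^{\ii k\pi t}\big)\quad(k\ge1).
\]
Here $\varphi_0(k)=1/(\ii k\pi)$, so $J_0$ is integration. We set $\varphi_1(k)=\varphi_0(k)$ for $k<M$, and $\varphi_1(k)=h\psi(\ii k\pi h)$ for $k\ge M$.

\begin{defn}
Let $U_0=0$ and $U_1=\frac12g(b,b)$. With $y=o+J_iv$, put
\[
S_i(v)=\tfrac12\la v,A_i(g(y))v\ra-\tfrac12\log\det A_i(g(y))-\int\omega_i(y)v\,dm_i+\int U_i(y)\,dm_i ,
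\]
and $d\mu_i=(2\pi)^{-Nd/2}e^{-S_i}dv$. The measure $\mu_0$ does not depend on $\kappa$.
\end{defn}

We use the scalar kernels
\[
D_I(t,s)=\sum_{k\in I}e_k(t)e_k(s),\quad \chi(t,s)=\sum_{k\in H}J_ie_k(t)\,e_k(s),\quad \Xi(t,s)=\sum_{k\in H}J_ie_k(t)\,J_ie_k(s),
\]
and $D=D_{[0,N)}$. A superscript $<$ or $\ge$ restricts a sum to $K\le k<M$ or to $M\le k<N$. The kernels $\chi^<$ and $\Xi^<$ do not depend on $i$. Put $\theta_0=0$ and $\theta_1=-\frac12$. A function of one or two variables in $[0,1]$ is \emph{slow of size $a$} if, for each $r\ge0$, its derivatives of order $r$ are $\ls aM^r$.

\begin{lem}\label{l.kernel}
\begin{enumerate}
\item[(a)] We have $D_I\ls|I|\wedge|t-s|^{-1}$ and
\[
\chi\ls1\wedge\frac1{K|t-s|},\qquad \Xi\ls\frac1K,\qquad \chi(t,t)=\theta_i+\tO\Big(1\wedge\frac1{Kt(1-t)}\Big).
\]
These hold for $\chi^\ge,\Xi^\ge$ with $M$ in place of $K$. The first two hold for $\chi^<,\Xi^<$, and for their derivatives of order $r$ with an extra factor $M^r$.
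\item[(b)] For $1\le q\le\infty$, $P_I$ has norm $\ls1$ from $L^q(m_i)$ to $L^q(m_{i'})$. For $u\in\cV_H$, $\|J_iu\|_q\ls\|u\|_q/K$ and $\|J_iu\|_\infty\ls K^{-1/2}\|u\|$. If $u$ has only modes $k\ge M$, then $K$ may be replaced by $M$.
\item[(c)] A continuous $G$ has a cosine polynomial approximation $G_r$ of degree at most $r$ such that $\|G-G_r\|_\infty$ is at most a constant times the modulus of continuity of $G$ at $1/(r+1)$.
\item[(d)] $\|P_1u-P_0u\|\ls h\|u'\|_{L^2(m_0)}$.
\item[(e)] If $w$ is slow of size $a$, then $\int w\,dm_1-\int w\,dm_0\ls aM/N^2$ and $\|P_iw-w\|_\infty\ls a\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
On $H$, the supremum and total variation of $\varphi_i$ are $O(1/K)$, and on $[M,N)$ they are $O(1/M)$. Also $\operatorname{dist}(t+s,2\mathbb Z)\ge|t-s|$. So the bounds in (a) follow by summation by parts. On the diagonal, $\chi(t,t)=\sum_H\operatorname{Re}(\varphi_i(k)(1+e^{2\ii k\pi t}))$ and $\operatorname{Re}\varphi_0=0$. The numbers $h\operatorname{Re}\psi(\ii k\pi h)=h(-\frac12+\sum_rc_r\cos rk\pi h)$ have sum $-\frac12+O(h)$ over $0\le k<N$. By (\ref{e.psi}), those with $k<M$ contribute $O(N^{-2})$. This gives $\theta_1$.

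Part (b) follows from (a) by Schur's test and the Cauchy--Schwarz inequality. Part (c) is Jackson's theorem for the even extension of $G$. On the nodes $t_j$, the mode $2lN\pm k$ is a bounded multiple of the mode $k$, and odd multiples of $N$ vanish. The Cauchy--Schwarz inequality in $l$ then gives (d). The Euler--Maclaurin formula of order $2r$ bounds the quadrature error by $\tO(aM/N^2+a\eps^{2r})$, and $r$ is arbitrary. The last claim follows from (b) and (c).
\end{proof}

\begin{defn}
Let $\cT$ be the convex set of $v\in\cV$ such that $\|P_Iv\|_\infty\le|I|^{1/2}\log N$ for every interval $I$. Put $\Delta(v)=\operatorname{dist}(v,\cT)$ and $\Delta'(v)=\operatorname{dist}(v,\frac12\cT)$.
\end{defn}

Both functions are convex and $1$-Lipschitz, and neither is increased by $P_I$. Moreover $\Delta(v)\le\Delta'(v_L)+\Delta'(v_H)$. From now on $1\le\lambda\ls N^{2/5}$.

\begin{lem}\label{l.reg}
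\begin{enumerate}
\item[(a)] If $\Delta(v)\le\lambda$, then
\[
\|P_Iv\|_\infty\ls\lambda|I|^{1/2},\quad\|P_Iv\|\ls|I|^{1/2}+\lambda,\quad\|v\|_4^2\ls N+\lambda^2N^{1/2},\quad x(t)-x(s)\ls\lambda|t-s|^{1/2}.
\]
\item[(b)] For a Gaussian vector in $\cV$ with mean and covariance of norm $O(1)$, the probability of $\{\Delta'>r\}$ is $O(e^{-cr^2})$. Also $\rho_N\{\Delta'\ge r\}=O(N^{d/2}e^{-cr^2})$ for all $r\ge0$.
\item[(c)] If $\Delta(v_L),\Delta(v_H)\ls\lambda$, then $d\rho_N/d\mu_1=\exp\tO(\lambda^3N^{-1/2})$.
\item[(d)] We have $\nu_N^\alpha=e^\Psi\mu_0$ with $\Psi\ls1+\Delta(v)$. If $\Delta(v)\le\lambda$, then $\Psi\ls\lambda^2N^{-1/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $v=u+w$ with $u\in\cT$ and $\|w\|\le\lambda$. The bounds for $w$ follow from the Cauchy--Schwarz inequality. Only the last bound for $u$ needs comment. The part of $u$ with modes in $[2^l,2^{l+1})$ is $\ls2^{l/2}$, and its integral is $\ls2^{-l/2}$. Summing over $l$ gives the claim.

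(b) By Bernstein's inequality for trigonometric polynomials and a union bound, the centered Gaussian vector lies in $\frac12\cT$ with probability tending to $1$. Now apply Gaussian concentration.

Under the free $\rho_N$, the orthonormal coordinates $h^{1/2}v(t_j)$ are conditionally Gaussian with bounded covariance, and their conditional means form a vector of norm $O(1)$. Add conditionally independent centered Gaussians which bring every covariance up to the same multiple of $I$. Jensen's inequality then gives $\E e^{c\Delta'(v)^2}=O(1)$. The same holds for the vector $v^\circ$ obtained by setting $v(t_N)=0$. In the pinned case, condition on $v^\circ$. The conditional density of $v_0$ is $O(N^{d/2}e^{-c\|v-v^\circ\|^2})$, and $\Delta'(v)\le\Delta'(v^\circ)+\|v-v^\circ\|$.

(c) Since $\det A_1(G)=\prod_j\det G(t_j)$, the density of $\rho_N$ is that of $\mu_1$ with $y(t_j)$ replaced by $y_j$. For $j>p$ and $v=e_k$, a geometric sum gives $y_j-o=\sqrt2\operatorname{Re}(h\psi(\ii k\pi h)e^{\ii k\pi t_j})$, and for $v=e_0$ it gives $t_j$. So (\ref{e.psi}) yields $y_j-y(t_j)\ls\eps^p\le N^{-2}$ for $j>p$. For $j\le p$ the difference is $\ls h\|v\|_\infty+N^{-2}\ls\lambda N^{-1/2}$. A change $\delta$ in $y(t_j)$ changes $S_1$ by $O(|\delta|(1+h|v(t_j)|^2))$, which proves (c).

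Part (d) is proved in Appendix \ref{a.ghost}.
\end{proof}

\subsection{Conditioning on the Low Modes}

Fix $v_L$ with $\Delta(v_L)\le\lambda$. Put $x_L=o+J_0v_L$ and $G=g(x_L)$. By Lemma \ref{l.reg} and Bernstein's inequality,
\begin{equation}\label{e.G}
G(t)-G(s)\ls\lambda|t-s|^{1/2},\qquad \|v_L\|\ls K^{1/2},\qquad v_L\text{ and }G'\text{ are slow of size }\lambda K^{1/2},
\end{equation}
and $G$ is slow of size $1$. The statements about $G$ hold for every function of $x_L$ with bounded derivatives. Define
\[
A_i=A_i(G),\quad\Sigma_i=A_i^{-1},\quad C_i=(P_HA_iP_H)^{-1},\quad F_i=P_HA_iP_L,\quad\zeta_i=-C_iF_iv_L,
\]
\[
\mathcal S_i=P_LA_iP_L-F_i^*C_iF_i,\qquad T_i=\tfrac12\la v_L,\mathcal S_iv_L\ra-\tfrac12\log\det\mathcal S_i .
\]
The operators $A_i$, $C_i$ and $\mathcal S_i$ lie between two positive constants. Let $\gamma_i$ be the Gaussian measure on $\cV_H$ with mean $\zeta_i$ and covariance $C_i$. Completing the square gives
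\begin{equation}\label{e.split}
\mu_i(dv)=(2\pi)^{-Kd/2}e^{-T_i}\,e^{-\Phi_i}\gamma_i(dv_H)\,dv_L,\qquad \Phi_i=S_i-\tfrac12\la v,A_iv\ra+\tfrac12\log\det A_i .
\end{equation}

\begin{lem}\label{l.gauss}
We have $\|\zeta_i\|\ls\lambda$, $\|C_1-C_0\|_\HS\ls\lambda$, and
\[
\|(C_1-C_0)P_{[K,M)}\|\ls\eps,\qquad\|\zeta_1-\zeta_0\|\ls\lambda\eps,\qquad T_1-T_0\ls\lambda^2\eps .
\]
\end{lem}

\begin{proof}
If $u$ has only modes below $K-r$, then $F_iu=P_H((G-G_r)u)$, so $\|F_iu\|\ls\lambda(r+1)^{-1/2}\|u\|$. Taking $u=e_k$ gives $\|F_i\|_\HS\ls\lambda$. Write $v_L$ as an element of $\cT$ plus a vector of norm at most $\lambda$, and split the first into blocks $2^l\le K-k<2^{l+1}$. Each block has norm $\ls2^{l/2}$. Hence $\|F_iv_L\|\ls\lambda$, which bounds $\zeta_i$. In the same way $\|(A_1-A_0)e_k\|\ls\lambda(N-k)^{-1/2}$. This bounds $\|A_1-A_0\|_\HS$, and therefore $\|C_1-C_0\|_\HS$.

Let $w$ have modes in $[K,M)$ and put $u=C_0w$. Differentiate $P_H(Gu)=w$ and pair with $u'$. Differentiation takes the cosine projection to the sine projection, so $\la u',Gu'\ra=\la u',w'-G'u\ra$. Thus $\|u'\|\ls M\|w\|$. By Lemma \ref{l.kernel}(d),
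\[
\|(C_1-C_0)w\|\ls\|(P_1-P_0)(Gu)\|\ls\eps\|w\|.
\]

Using $G_{M-K}$, we see that $P_{[M,N)}F_i$ and $F_1-F_0$ have operator norm $\ls\lambda K^{1/2}/M$. So their Hilbert--Schmidt norms, and their values at $v_L$, are $\ls\lambda\eps$. Together with the preceding estimate this bounds $\zeta_1-\zeta_0$. It also shows that $F_1^*C_1F_1-F_0^*C_0F_0$ has trace norm $\ls\lambda^2\eps$, and that its quadratic form at $v_L$ is $\ls\lambda^2\eps$.

It remains to consider $P_L(A_1-A_0)P_L$. Its quadratic form at $v_L$ is the quadrature error of $G(v_L,v_L)$, which is slow of size $\lambda^2K$. Its trace against $\mathcal S^{-1}$, for $\mathcal S$ on the segment from $\mathcal S_0$ to $\mathcal S_1$, is the quadrature error of $\tr(G(t)\mathcal S^{-1}(t,t))$, which is slow of size $K$. Lemma \ref{l.kernel}(e) completes the proof.
\end{proof}

We drop the index $i$ when only one model is involved. Expectations $\E$ refer to $\gamma_i$. Write
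\[
v_H=\zeta+\eta,\qquad X=Jv_H,\qquad\xi=J\eta,\qquad\Theta(t)=\E\,\xi(t)\otimes\eta(t).
\]
Thus $y=x_L+X$. The kernels of $C$ and $\Sigma$ are written $C(t,s)$ and $\Sigma(t,s)$.

\begin{lem}\label{l.freeze}
Uniformly in $t$ and $s$,
\begin{align*}
\|C(t,\cdot)-G(t)^{-1}D_H(t,\cdot)\|+\|\Sigma(t,\cdot)-G(t)^{-1}D(t,\cdot)\|&\ls\lambda,\\
\|\E\,\xi(t)\otimes\eta(\cdot)-G(t)^{-1}\chi(t,\cdot)\|&\ls\lambda/K,\\
\E\,\eta(t)\otimes\xi(s)-G(t)^{-1}\chi(s,t)&\ls\lambda K^{-1/2},\\
\E\,\xi(t)\otimes\xi(s)-G(t)^{-1}\Xi(t,s)&\ls\lambda K^{-3/2}.
\end{align*}
In particular $\Theta\ls1$ and $\|\Theta-\theta G^{-1}\|_2\ls\lambda K^{-1/2}$.
\end{lem}

\begin{proof}
Let $\delta_t=P_H(G-G(t))P_H$. The resolvent identity gives
\begin{equation}\label{e.res}
C=G(t)^{-1}-C\delta_tG(t)^{-1}=G(t)^{-1}-G(t)^{-1}\delta_tG(t)^{-1}+G(t)^{-1}\delta_tC\delta_tG(t)^{-1}.
\end{equation}
By (\ref{e.G}) and Lemma \ref{l.kernel}(a), $\|\delta_tD_H(t,\cdot)\|\ls\lambda$ and $\|\delta_t\chi(t,\cdot)\|\ls\lambda/K$. The same argument applies to $\Sigma$. This proves the first two lines. Applying $J$ to them gives the other two.
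\end{proof}

\section{Uniform Integrability}

\begin{thm}\label{t.ui}
For every $\kappa\in(0,\frac1{100}]$, $\displaystyle\lim_{N\to\infty}\int_{\{\Delta>N^{2\kappa}\}}e^{\Delta^{3/2}}d\mu_0=0$.
\end{thm}

\subsection{A First Estimate}

\begin{lem}\label{l.far}
The integral of $e^{\Delta^{3/2}}$ over $\{\Delta>N^{2/5}\}$ with respect to $\mu_0$ tends to $0$.
\end{lem}

\begin{proof}
We have $S_0\ge c\|v\|^2-O(N)$ and $\Delta\le\|v\|$. So we may restrict to $\|v\|^2\le c_0N$, for a large constant $c_0$. Such paths have length $O(N^{1/2})$, and they move by $O(N^{-1/2})$ in time $N^{-2}$. Each is therefore within $O(N^{-1/4})$, uniformly, of a step path $\bar x$ with $O(N^{3/4})$ jumps, jump times in $N^{-2}\mathbb Z$, and values in $o+N^{-1/4}\mathbb Z^d$. At most $\exp O(N^{3/4}\log N)$ step paths are needed.

For $x$ near $\bar x$, the density of $e^{\Delta^{3/2}}\mu_0$ is at most $\exp O(N^{3/4})$ times the centered Gaussian density with covariance $A_0(g(\bar x))^{-1}$. By Lemma \ref{l.reg}(b), this Gaussian gives $\{\Delta>N^{2/5}\}$ mass $O(e^{-cN^{4/5}})$. The same is true in the pinned case, where its total mass and conditional mean are $O(1)$. Now sum over $\bar x$.
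\end{proof}

\subsection{Estimates for $\Phi$}

For a vector $X$ and a matrix $Z$, write $\partial g(X)[Z]=\partial_jg_{kl}(x_L)X^jZ^{kl}$, and similarly for $\partial^2g$ and $\partial\omega$. Define
\[
\Phi^{(1)}=\frac12\int\partial g(X)\big[v\otimes v-\Sigma(t,t)\big]dm_i,\qquad \ell=\int_0^1\omega_0(x_L)v_L\,dt,\qquad\Lambda=N^\kappa(1+\lambda^2N^{-1/2}).
\]
Gradients are taken with respect to $v_H$.

\begin{lem}\label{l.crude}
For all $v_H$, the gradients of $\Phi$ and $\Phi^{(1)}$ are $\ls n(v):=(N+\|v\|_4^2)/K$. Moreover $\E|\Phi+\ell|\ls\Lambda^2+\lambda\Lambda$.
\end{lem}

\begin{proof}
Let $e\in\cV_H$ be a unit vector, and let $\Sigma_y=A_i(g(y))^{-1}$. Then
\begin{align*}
\partial_e\Phi=\int\Big((g(y)-G)(v,e)&+\tfrac12\partial_jg_{kl}(y)(Je)^j\big(v^kv^l-\Sigma_y^{kl}(t,t)\big)\\
&-\omega(y)e-\partial_j\omega_k(y)(Je)^jv^k+\partial_jU(y)(Je)^j\Big)dm_i .
\end{align*}
Use $\|X\|_4\ls\|v\|_4/K$, $\|Je\|_2\ls1/K$ and $\Sigma_y(t,t)=O(N)$. The gradient of $\Phi^{(1)}$ is bounded in the same way. Note that $\E\,n(v)^2\ls\Lambda^2$, because $\|\zeta\|_4^2\ls\lambda^2N^{1/2}$.

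Since $\|A_i(Z)\|_\HS^2=O(N\|Z\|_2^2)$, Taylor's formula gives
\[
\Phi+\int\omega_i(x_L)v_L\,dm_i-\Phi^{(1)}\ls1+\int\big(|X|^2(|v|^2+N)+|X||v|\big)dm_i+|\la P_H\omega_i(x_L),v_H\ra| .
\]
By Lemma \ref{l.kernel}(c), $\|P_H\omega_i(x_L)\|\ls\lambda K^{-1/2}$. So the right side is $\ls n(v)^2+\lambda n(v)$. The Gaussian Poincar\'e inequality gives $\Var\Phi^{(1)}\ls\Lambda^2$. With $\tilde v=v_L+\zeta$,
\[
\E\Phi^{(1)}=\frac12\int\partial g(J\zeta)\big[\tilde v\otimes\tilde v+C(t,t)-\Sigma(t,t)\big]dm_i+\int\partial_jg_{kl}(x_L)\Theta^{jk}\tilde v^l\,dm_i .
\]
The first term is $\ls\lambda\Lambda$. By Lemma \ref{l.freeze}, the second is $\theta_i\int\beta(x_L)v_L\,dm_i+\tO(\lambda)$. Finally
\begin{equation}\label{e.drift}
\omega_i-\theta_i\beta=\omega_0\qquad(i=0,1),
\end{equation}
and Lemma \ref{l.kernel}(e) allows us to replace $m_i$ by $m_0$.
\end{proof}

\subsection{Proof of Uniform Integrability}

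\begin{proof}[Proof of Theorem \ref{t.ui}]
By Lemma \ref{l.far}, it suffices to estimate the $O(\log N)$ shells $\mathcal Z=\{\lambda<\Delta\le2\lambda\}$ with $N^{2\kappa}\le\lambda\le N^{2/5}$. In this range $\Lambda^2+\lambda\Lambda+\lambda^3N^{-1/2}\ls\lambda^2\eps$.

Fix $v_L$ with $\Delta(v_L)\le2\lambda$, and let $\mathcal Z(v_L)=\{v_H:v\in\mathcal Z\}$. Since $\|\zeta_i\|\ls\lambda$, there is a radius $R$ with $2\lambda\le R\ls\lambda$ such that $\cC=\{\Delta(v_H)\le R\}$ has $\gamma_i(\cC)\ge\frac12$ for both $i$. The set $\cC$ is convex and contains $\mathcal Z(v_L)$. On it, $\nabla\Phi_i\ls\Lambda$.

By Lemma \ref{l.crude} and Markov's inequality, $\Phi_i+\ell\ls\lambda^2\eps$ on a subset of $\cC$ of probability at least $\frac14$. Hence
\[
\int_\cC e^{-\Phi_1}d\gamma_1\ge e^{\ell-\tO(\lambda^2\eps)} .
\]
For the same reason the Lipschitz extension of $\Phi_0$ in Lemma \ref{l.cum} has mean $-\ell+\tO(\lambda^2\eps)$. Part (a) of that lemma gives
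\[
\int_{\mathcal Z(v_L)}e^{-\Phi_0}d\gamma_0\le e^{\ell+\tO(\lambda^2\eps)}\gamma_0(\mathcal Z(v_L))^{1/2}.
\]
Insert both bounds in (\ref{e.split}), and use Lemmas \ref{l.gauss} and \ref{l.reg}(c). We obtain
\[
\mu_0(\mathcal Z)\le e^{\tO(\lambda^2\eps)}\int_{\{\Delta(v_L)\le2\lambda\}}\gamma_0(\mathcal Z(v_L))^{1/2}\,d\rho_N .
\]

Put $\lambda_-=\lambda N^{-\kappa/8}$. The set $\{\Delta'(v_L)>\lambda_-\}$ has $\rho_N$-measure $O(N^{d/2}e^{-c\lambda_-^2})$. Off this set, Lemma \ref{l.gauss} applied with $\lambda_-$ gives $\|\zeta_0\|\le\lambda/4$. Then $v\in\mathcal Z$ forces $\Delta'(v_H)\ge\lambda/2$, hence $\Delta'(\eta)\ge\lambda/4$, and so $\gamma_0(\mathcal Z(v_L))=O(e^{-c\lambda^2})$. Now $\lambda_-^2\ge N^{3\kappa}$, and $\lambda_-^2$ exceeds both $\lambda^2\eps$ and $\lambda^{3/2}$ by a power of $N$. So each shell contributes at most $\exp(-cN^{3\kappa})$.
\end{proof}

\section{A Second Formula for the Density}

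From now on
\[
\kappa=\tfrac1{100},\qquad\lambda=N^{1/10000},\qquad R=N^{1/20},\qquad\cC=\{v_H:\Delta(v_H)\le R\}.
\]
A quantity is \emph{negligible} if it is $\ls\lambda^{10}\eps^{1/2}$, uniformly for $\Delta(v_L)\le\lambda$. Negligible quantities tend to $0$. A quantity is \emph{common} if its values for $i=0$ and $i=1$ differ by a negligible amount.

At a given point, choose linear coordinates in which $g=I$ there, and define
\[
\tau_1=\sum(\partial_jg_{kl})^2,\qquad\tau_2=\sum\partial_jg_{kl}\,\partial_kg_{jl},\qquad\tau_3=\sum\partial_j\partial_kg_{jk}.
\]
Under an integral sign, such functions are evaluated at $x_L(t)$.

\begin{thm}\label{t.density}
Uniformly for $\Delta(v_L)\le\lambda$,
\[
\frac{e^{-T_0}\int_\cC e^{-\Phi_0}d\gamma_0}{e^{-T_1}\int_\cC e^{-\Phi_1}d\gamma_1}=\exp\Big(\int_0^1Q(x_L)\,dt+o(1)\Big),
\]
where
\begin{equation}\label{e.Q}
Q=-\tfrac16\tau_2+\tfrac18\tau_3+\tfrac12g^{jk}\partial_j(\omega_1)_k+U_1 .
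\end{equation}
\end{thm}

\subsection{Reduction to a Mean and a Variance}

\begin{lem}\label{l.two}
$\log\int_\cC e^{-\Phi}d\gamma=-\E\Phi+\frac12\Var\Phi+o(1)$.
\end{lem}

\begin{proof}
On $\cC$ we have $n(v)\ls N^\kappa$ and $\|v\|_\infty\ls RN^{1/2}$. Differentiating the formula for $\partial_e\Phi$ once more gives
\[
\|\nabla^2\Phi\|\ls\frac{1+\|v\|_\infty}K+\frac{N+\|v\|_\infty^2}{K^2}\ls N^{-2/5}.
\]
Also $\gamma(\cC^c)=O(e^{-cR^2})$, and $R^2=N^{1/10}$ is much larger than $N^{2\kappa}$. So Lemma \ref{l.cum}(b) applies. The extension $\tilde\Phi$ in that lemma may be replaced by $\Phi$, since both are polynomially bounded in $N$ and $\|v\|$ and they agree on $\cC$.
\end{proof}

Let $Z=v_L\otimes v_L-G^{-1}D_L(t,t)$, which is slow of size $\lambda^2K$. Define a vector $u\in\cV_H$ and an operator $\mathcal B$ on $\cV_H$ by
\[
\la u,e\ra=\frac12\int\partial g(Je)[Z]\,dm_i,\qquad\la e',\mathcal Be\ra=\int\partial g(Je)[e'\otimes v_L]\,dm_i .
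\]
Write $\chi^*(t,s)=\chi(s,t)$. Double integrals are taken against $dm_i(s)\,dm_i(t)$.

\begin{lem}\label{l.wick}
Up to negligible errors,
\begin{align*}
\E\Phi={}&-\int\omega_i(x_L)v_L\,dm_i+\la u,\zeta\ra+\Tr(\mathcal BC)+\frac14\int\Xi(t,t)\,g^{jk}\partial_j\partial_kg_{lm}Z^{lm}\,dm_i\\
&+\frac14\iint\tau_1\Xi D^2+\int\Big(\frac12\theta_i^2\tau_3-\theta_ig^{jk}\partial_j(\omega_i)_k+U_i\Big)dm_i,\\
\Var\Phi={}&\la u,Cu\ra+\Var\la\eta,\mathcal B\eta\ra+\iint\Big(\frac12\tau_1\Xi D_H^2+\tau_2\chi\chi^*D_H\Big).
\end{align*}
\end{lem}

\begin{proof}
Call an error \emph{tiny} if it is $\ls\lambda^5N^{2\kappa-1/2}$, in $L^2(\gamma)$ if it is random. A tiny error times $N^\kappa$ is still negligible. In every $L^q(\gamma)$ we have $\|X\|_\infty\ls\lambda K^{-1/2}$ and $\|v\|_\infty\ls\lambda N^{1/2}$. Taylor's formula therefore gives $\Phi=-\int\omega_i(x_L)v_L\,dm_i+\Phi^{(1)}+\Phi^{(2)}$ up to a tiny error, where
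\[
\Phi^{(2)}=\int\Big(\frac14\partial^2g(X,X)\big[v\otimes v-\Sigma(t,t)\big]-\partial\omega_i(X)v+U_i(x_L)\Big)dm_i+\frac14\Tr\big(\Sigma A_i(\partial g(X))\big)^2 .
\]
The term $\la P_H\omega_i(x_L),v_H\ra$ is part of the error. The same bounds show that $\nabla\Phi^{(2)}$ is tiny. Since $\Var\Phi^{(1)}\ls N^{2\kappa}$, the difference $\Var\Phi-\Var\Phi^{(1)}$ is negligible.

\emph{Step 1: the decomposition of $\Phi^{(1)}$.} Against a symmetric tensor we may write
\[
v\otimes v-\Sigma(t,t)=Z+Z'+2\eta\otimes v_L+2\eta\otimes\zeta+\big(\eta\otimes\eta-C(t,t)\big).
\]
Here $Z'=2\zeta\otimes v_L+\zeta\otimes\zeta+C(t,t)-\Sigma(t,t)+G^{-1}D_L(t,t)$, and $\|Z'\|_2\ls\lambda^2N^{1/2}$ by Lemmas \ref{l.gauss} and \ref{l.freeze}. Substitute $X=J\zeta+\xi$. Then, up to a tiny error,
\begin{equation}\label{e.chaos}
\Phi^{(1)}=\la u,\zeta\ra+\la u,\eta\ra+\la\eta,\mathcal B\eta\ra+\frac12:\!\int\partial g(\xi)[\eta\otimes\eta]\,dm_i\!:,
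\end{equation}
where the colons denote projection onto the third Wiener chaos. The discarded terms are the following.
\begin{itemize}
\item The term with $Z'$ is linear in $v_H$, with coefficient of norm $\ls\|Z'\|_2/K$.
\item The terms pairing $J\zeta$ with $\eta\otimes(v_L+\zeta)$ or with $\eta\otimes\eta-C(t,t)$ are centered, of size $\ls\lambda N^{1/2}\|J\zeta\|_2\ls\lambda^2N^{1/2}/K$.
\item The term pairing $\xi$ with $\eta\otimes\zeta$ has standard deviation $\ls K^{-1/2}\|\zeta\|$.
\item The mean of that term, and the first chaos part of the cubic term, add up to $\int\partial_jg_{kl}\Theta^{jk}v_H^l\,dm_i$. Its coefficient has norm $\ls\lambda K^{-1/2}$, by Lemma \ref{l.freeze} and $\|P_H\beta(x_L)\|\ls\lambda K^{-1/2}$.
\end{itemize}
After centering, the terms in (\ref{e.chaos}) lie in different chaoses, so their variances add.

\emph{Step 2: the double integrals.} By Wick's formula, the variance of the last term of (\ref{e.chaos}) is a double integral of $\frac14\partial g(x_L(t))\otimes\partial g(x_L(s))$ against products of three covariances. Two pairings have type $(\xi\xi)(\eta\eta)(\eta\eta)$, and four have type $(\xi\eta)(\eta\xi)(\eta\eta)$. Replace the covariances one at a time by the expressions in Lemma \ref{l.freeze}. For fixed $t$, estimate the factors $\E\,\xi(t)\otimes\xi(s)$ and $\E\,\eta(t)\otimes\xi(s)$ in the supremum norm, and the other two factors in $L^2$. For the first type the errors are $\ls\lambda K^{-3/2}N+\lambda K^{-1}N^{1/2}$. For the second they are $\ls\lambda K^{-1}N^{1/2}$.

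Next replace $\partial g(x_L(s))$ by $\partial g(x_L(t))$. The error is
\[
\ls\sup_t\int\lambda|t-s|^{1/2}\big(|\Xi|D_H^2+|\chi\chi^*D_H|\big)dm_i(s)\ls\lambda N^{1/2}/K .
\]
All these errors are tiny, and what remains is the double integral in the formula for $\Var\Phi$. The trace term of $\Phi^{(2)}$ has a single pairing of the first type, with $\Sigma$ in place of $C$. Its mean is $\frac14\iint\tau_1\Xi D^2$ up to a tiny error. The part containing $J\zeta$ is $\ls N\|J\zeta\|_2^2$, which is tiny.

\emph{Step 3: the rest of $\E\Phi^{(2)}$.} Terms containing $J\zeta$ or $Z'$ are again tiny. Wick's formula leaves
\[
\frac14\partial_j\partial_kg_{lm}\big(\E[\xi^j\xi^k]Z^{lm}+2\Theta^{jl}\Theta^{km}\big)-\partial_j(\omega_i)_k\Theta^{jk}+U_i
\]
under the integral sign. Lemma \ref{l.freeze} gives the stated form.
\end{proof}

\subsection{Terms Which Cancel}

\begin{lem}\label{l.common}
The following quantities are common:
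\begin{enumerate}
\item[(a)] $\la u,\zeta\ra$, $\la u,Cu\ra$ and $\Var\la\eta,\mathcal B\eta\ra$;
\item[(b)] $\Tr(\mathcal BC)-\theta_i\int\beta(x_L)v_L\,dm_i$;
\item[(c)] $\int\Xi(t,t)g^{jk}\partial_j\partial_kg_{lm}Z^{lm}dm_i$, $\iint\tau_1\Xi D_L^2$, $\iint\tau_1\Xi D_LD$ and $\iint\tau_2\chi\chi^*D_L$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l.kernel}(e), single and double integrals of a slow function of size $\lambda^2K$ are common, provided the function does not depend on $i$.

(a) We have $\|u\|\ls\lambda^2$ and $\|P_{[M,N)}u\|\ls\lambda^2\eps$. For $k<M$, the $k$th coefficient of $u$ is the integral of a slow function of size $\lambda^2K/k$. So $\|u_1-u_0\|\ls\lambda^2\eps$, and Lemma \ref{l.gauss} handles the first two quantities.

Next, $\|\mathcal B\|\ls\lambda K^{-1/2}$ and $\|\mathcal Be_k\|\ls\lambda K^{1/2}/k$. For $k<M$, Lemma \ref{l.kernel}(d) gives $\|(\mathcal B_1-\mathcal B_0)e_k\|\ls\lambda\eps K^{1/2}/k$. Hence $\|\mathcal B\|_\HS\ls\lambda$ and $\|\mathcal B_1-\mathcal B_0\|_\HS\ls\lambda\eps^{1/2}$. The variance equals $\Tr(\mathcal BC\mathcal B^*C)+\Tr(\mathcal BC\mathcal BC)$. Changing $\mathcal B$ costs $\tO(\lambda^2\eps^{1/2})$. Changing $C$ costs $O(\|C_1-C_0\|_\HS\|\mathcal B\|\|\mathcal B\|_\HS)\ls\lambda^3K^{-1/2}$.

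(b) We have $\Tr(\mathcal BC)=\int\partial_jg_{kl}\Theta^{jk}v_L^l\,dm_i$. Split $\Theta=\Theta^<+\Theta^\ge$ according to the modes of $\xi$. As in Lemma \ref{l.freeze}, $\|\Theta^\ge-\theta_iG^{-1}\|_2\ls\lambda M^{-1/2}$. So $\Theta^\ge$ contributes $\theta_i\int\beta(x_L)v_L\,dm_i+\tO(\lambda\eps^{1/2})$.

For the other part put $w_t(s)=\chi^<(t,s)(G(s)-G(t))$. By (\ref{e.G}) and Lemma \ref{l.kernel}(a), this function of $(t,s)$ is slow of size $\lambda K^{-1/2}$. The second identity in (\ref{e.res}) gives
\[
\Theta^<(t)=G(t)^{-1}\chi^<(t,t)-G(t)^{-1}\Big(\int w_t(s)D_H(t,s)\,dm_i(s)\Big)G(t)^{-1}+\tO(\lambda^2/K).
\]
Write $D_H=D-D_L$. The part with $D$ is $(P_iw_t)(t)$. Since $w_t(t)=0$, it is $\ls\lambda\eps K^{-1/2}$ by Lemma \ref{l.kernel}(e). This part and the remainder are negligible after integration against $v_L$. The two terms that are left give integrals of slow functions of size $\lambda^2K$ which do not depend on $i$.

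(c) Replacing $\Xi,\chi,\chi^*$ by their parts with modes below $M$ costs $\tO(\lambda^2K/M)$, by Lemma \ref{l.kernel}(a). The first, second and fourth integrands are then slow of size $\lambda^2K$. In the third, $\Xi^<D_L$ is slow of size $1$. So its integral against $D(t,s)\,dm_i(s)$ is $\Xi^<(t,t)D_L(t,t)+\tO(\eps)$, and the main term is again slow.
\end{proof}

\subsection{The Key Constant}

\begin{lem}\label{l.I}
Let $I_i(t)=\int\chi(t,s)\chi(s,t)D(t,s)\,dm_i(s)$. Then $I_i(t)\ls1$. If $t(1-t)\ge K^{-1/2}$, then
\[
I_0(t)=-\tfrac1{12}+\tO(\eps),\qquad I_1(t)=\tfrac14+\tO(\eps),
\]
where $t$ is a node in the second formula.
\end{lem}

\begin{proof}
The bound follows from Lemma \ref{l.kernel}(a). Since $P_1$ is the identity on $L^2(m_1)$, we have $I_1(t)=\chi(t,t)^2$, which gives the second formula. For the first, put
\[
\sigma(r)=\sum_{k\in H}\frac{\sin k\pi r}{k\pi},\qquad\delta(r)=\frac12+\sum_{k=1}^{N-1}\cos k\pi r .
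\]
Then $\chi(t,s)=\sigma(t+s)+\sigma(t-s)$ and $D(t,s)=\delta(t+s)+\delta(t-s)$. Since $\sigma$ is odd, $\chi\chi^*=\sigma(t+s)^2-\sigma(t-s)^2$. The number $t+s$ is at distance at least $K^{-1/2}$ from $2\mathbb Z$. So the terms involving $t+s$ contribute $\tO(K^{-1/2})$, and so does extending the range of $t-s$ to $[-1,1]$. Thus, up to this error,
\[
I_0(t)=-\int_{-1}^1\sigma^2\delta\,dr=-\frac1{2\pi^2}\sum_{k,l\in H,\ k+l\ge N}\frac1{kl}.
\]
Including the indices $1\le k<K$ or $1\le l<K$ changes the sum by $O(K/N)$. By induction on $N$, the enlarged sum equals $\sum_{k=1}^{N-1}k^{-2}=\pi^2/6+O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.density}]
The term $T_i$ is common by Lemma \ref{l.gauss}. Insert Lemma \ref{l.wick} into Lemma \ref{l.two}, and use $D_H^2-D^2=D_L^2-2D_LD$ and $D_H=D-D_L$. By Lemma \ref{l.common} and (\ref{e.drift}), up to common terms, $-\E\Phi_i+\frac12\Var\Phi_i$ equals
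\[
\int\Big(\frac12I_i(t)\tau_2-\frac12\theta_i^2\tau_3+\theta_ig^{jk}\partial_j(\omega_i)_k-U_i\Big)dm_i .
\]
By Lemmas \ref{l.I} and \ref{l.kernel}(e), this is $-\frac1{24}\int\tau_2\,dt+o(1)$ for $i=0$. For $i=1$ it is
\[
\int\Big(\frac18\tau_2-\frac18\tau_3-\frac12g^{jk}\partial_j(\omega_1)_k-U_1\Big)dt+o(1).
\]
The difference is $\int Q\,dt+o(1)$.
\end{proof}

\section{Convergence of $\nu_N$}

We first find the limit of the reference scheme. Part (b) below is a local limit theorem of the kind proved for Markov chains in \cite{KM}. We include a proof because our scheme has memory.

\begin{prop}\label{p.ref}
\begin{enumerate}
\item[(a)] Under the free $\rho_N$, the path $x$ converges in law to the $\mathcal L$-diffusion started at $o$.
\item[(b)] Let $q$ be bounded with all its derivatives. In the pinned case, $\int e^{\int q(x)dt}d\rho_N$ converges to the kernel of $e^{\mathcal L+q}$ at $(o,o')$ with respect to Lebesgue measure.
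\end{enumerate}
\end{prop}

\begin{proof}
Define $Y_0=o$ and $dY=b(y_j)\,dt+g(y_j)^{-1/2}dB$ on the $j$th step $((j-1)h,jh]$. Then $Y_1=x(1)$. Outside an event whose probability is smaller than every power of $N$, we have $y_j-Y_t\ls h^{1/2}$ on the $j$th step, for all $j$. On $\{\Delta\le\lambda\}$, Lemma \ref{l.kernel}(b) and the proof of Lemma \ref{l.reg}(c) show that $x(t)-y_j$ tends to $0$ uniformly on the $j$th step. By Lemma \ref{l.reg}(b), the complement of this set has $\rho_N$-measure tending to $0$.

By Gronwall's inequality, $Y$ converges in probability to the solution of $dY=b(Y)dt+g(Y)^{-1/2}dB$. This proves (a).

For (b), let $p_n$ be the density of $Y_{nh}$ under the weight $\exp(h\sum_{j\le n}q(y_j))$. It suffices to find the limit of $p_N(o')$, and to show that it is bounded when $q=0$. Conditioning on the steps before the $n$th shows that $p_n$ and its gradient are $O(N^{(d+1)/2})$. Let $k_s(a,a')$ be the kernel of $e^{s(\mathcal L+q)}$. We use the classical bounds \cite[Chapter 9]{Fr}
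\[
|\nabla_a^rk_s(a,a')|=O\big(s^{-r/2}\mathsf g_s(a-a')\big),\qquad\mathsf g_s(a)=s^{-d/2}e^{-c|a|^2/s},\qquad r\le2,\ s\le2 .
\]
Put $T=nh$ and $\delta=N^{-d-4}$. Apply It\^o's formula to $k_{T+\delta-t}(Y_t,a')$ times the weight up to time $t$. The drift comes only from evaluating the coefficients at $y_j$ instead of $Y_t$. Hence
\[
p_n(a')-k_{T+\delta}(o,a')\ls N^{-1}+N^{-1/2}\int_0^T\frac{\E\,\mathsf g_{T+\delta-t}(Y_t-a')}{T+\delta-t}\,dt .
\]
For $t\le T/2$ the numerator is $O(T^{-d/2})$. For $t$ in the $j$th step with $j\ge2$ it is $O(\sup p_{j-1})$, because the density of $Y_t$ is bounded by a constant times a Gaussian convolution of $p_{j-1}$. So for $n\ge4$ the right side is
\[
\ls N^{-1/2}\Big(T^{-d/2}+\max_{n/4\le j<n}\sup p_j\Big).
\]
For $n\le4$ we have $\sup p_n=O(h^{-d/2})$. For large $N$, induction on $n$ gives $\sup p_n=O((nh)^{-d/2})$. Taking $n=N$ proves (b).
\end{proof}

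\begin{proof}[Proof of Theorem \ref{t.main}]
Let $f$ be bounded and Lipschitz in the uniform norm, and let
\[
\mathcal E=\{\Delta(v_L)\le\lambda,\ \Delta(v_H)\le R\}\supset\{\Delta\le\lambda\}.
\]
Apply Theorem \ref{t.ui} with parameter $1/20000$, together with Lemma \ref{l.reg}(b) and (d). The set $\{\Delta>\lambda\}$ then has measure $o(1)$ for each of $\mu_0$, $\nu_N^\alpha$ and $\rho_N$. On its complement $\Psi=o(1)$ uniformly. On $\mathcal E$ we have $\|x-x_L\|_\infty\ls RN^{1/2}/K=o(1)$ and $d\rho_N/d\mu_1=1+o(1)$.

By (\ref{e.split}), Theorem \ref{t.density} and Proposition \ref{p.ref}, the masses $\mu_0(\mathcal E)$ are bounded, and
\begin{align}
\int f\,d\nu_N^\alpha&=\int_{\mathcal E}f(x_L)\,d\mu_0+o(1)=\int_{\mathcal E}f(x_L)e^{\int Q(x_L)dt}d\mu_1+o(1)\nonumber\\
&=\int f(x)e^{\int Q(x)dt}d\rho_N+o(1).\label{e.final}
\end{align}
Appendix \ref{a.curv} shows that $Q=\frac12\operatorname{div}\alpha+\frac12|\alpha|^2-W$.

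By Girsanov's theorem, the law of the $\mathcal L$-diffusion has density
\[
\exp\Big(\int\alpha(x)\circ dx-\frac12\int(\operatorname{div}\alpha+|\alpha|^2)(x)\,dt\Big)
\]
with respect to $\nu$. So in the free case, (\ref{e.final}) and Proposition \ref{p.ref}(a) give part 1 for $z=1$ and Lipschitz $f$. The portmanteau theorem extends this to bounded continuous $f$.

In the pinned case take $f=e^{-\int(V-W)(x)dt}$ and $q=Q-V+W$. Then $\mathcal L+q=-\hat H$. Apply Proposition \ref{p.ref}(b) to (\ref{e.final}) and divide by $\sqrt{\det g(o')}$. This gives part 2 for $z=1$.

Replacing $\alpha$ by $z\alpha$ proves both parts for real $z$. The finite dimensional integrals are entire functions of $z$. They are bounded on compact sets, uniformly in $N$, by constants times their values at real $z$ (with $f=1$ in part 1). The limits are also entire in $z$. Vitali's theorem completes the proof.
\end{proof}

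\section{Further Questions}

\begin{enumerate}
\item Mode regularization is defined relative to a chart, and we have used a global chart in which $g$ is bounded above and below. Does Theorem \ref{t.main} hold for complete metrics on $\R^d$ without these bounds?
\item Our proof uses the positivity of $\nu_N$. Is there an analogue in real time, or for the supersymmetric models of \cite{BN}?
\end{enumerate}

\appendix

\section{The Ghost Determinant}\label{a.ghost}

We prove Lemma \ref{l.reg}(d). Ratios of this type are classical for a fixed scalar symbol \cite{BE}. We need an estimate for matrix symbols which vary with $N$.

Extend $G=g(x)$ evenly to the circle $\R/2\mathbb Z$. In this appendix, $P$ projects onto trigonometric polynomials of degree less than $N$, $P^\perp=1-P$, and $\mathsf R$ is the reflection $t\mapsto-t$. Let $\cA=PGP$ on the range of $P$. Its even and odd parts are $A_0(G)$ and $\mathcal G_N$. Comparing the densities of $\nu_N^\alpha$ and $\mu_0$ gives
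\[
-2\Psi=\mathcal F(G):=\Tr(\mathsf R\log\cA)-\tfrac12\log\det G(0)-\tfrac12\log\det G(1).
\]
The derivative of the first term in an even direction $Z$ is $\Tr(\mathsf R\cA^{-1}PZP)$.

\emph{A Lipschitz bound.} Let $[G]^2=\iint|G(t)-G(s)|^2(N\wedge\operatorname{dist}(t,s)^{-1})^2ds\,dt$. By Schur's formula,
\[
\cA^{-1}=PG^{-1}P-PG^{-1}P^\perp(P^\perp G^{-1}P^\perp)^{-1}P^\perp G^{-1}P .
\]
The last term has trace norm $O(\|[G^{-1},P]\|_\HS^2)=O([G]^2)$. The $L^1$ bound on the Dirichlet kernel gives $\Tr(\mathsf RPG^{-1}PZP)\ls\|Z\|_\infty$. Hence
\begin{equation}\label{e.lip}
\mathcal F(G)-\mathcal F(\tilde G)\ls(1+[G]^2+[\tilde G]^2)\|G-\tilde G\|_\infty
\end{equation}
for symbols lying between two fixed positive constants.

Write $x$ as the sum of a path with $\frac12$-H\"older constant $\ls1$ and a path whose velocity has norm at most $\Delta=\Delta(v)$. Then $\int|G(t+r)-G(t)|^2dt\ls|r|+1\wedge\Delta^2r^2$, so $[G]^2\ls1+\Delta$. Since $\mathcal F(I)=0$, we get $\Psi\ls1+\Delta$.

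\emph{Smooth symbols.} Now let $\Delta\le\lambda$, and let $\tilde G$ be the convolution of $G$ with a smooth even probability density at scale $N^{-1/4}$. Then $\|G-\tilde G\|_\infty\ls\lambda N^{-1/8}$ and $[\tilde G]\le[G]$. By (\ref{e.lip}), it suffices to show that $\mathcal F(\tilde G)=O(N^{-1/2})$.

Let $G$ now denote any point of the segment from $I$ to $\tilde G$, and let $Z=\tilde G-I$. Their derivatives of order $r\le2$ are $O(N^{r/4})$. Let $\varepsilon_k=e^{\ii k\pi t}/\sqrt2$. We suppress the sum over a basis of $\mathbb C^d$, so that
\[
\Tr(\mathsf R\cA^{-1}PZP)=\sum_{|k|<N}\la\cA^{-1}\varepsilon_{-k},Z\varepsilon_k\ra .
\]
The operator $\partial_t+\ii k\pi$ commutes with $P$ and annihilates $\varepsilon_{-k}$. Applying it twice to $\cA w=\varepsilon_{-k}$ gives $\|(\partial_t+\ii k\pi)^2w\|=O(N^{1/2})$. So the part of $\cA^{-1}\varepsilon_{-k}$ with frequency at distance at least $N/4$ from $-k$ has norm $O(N^{-3/2})$. The same is true of $G^{-1}\varepsilon_{-k}$, and of $Z\varepsilon_k$ around the frequency $k$.

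Thus each term with $|k|\ge N/2$ is $O(N^{-3/2})$. For $|k|<N/2$ we have $\cA^{-1}\varepsilon_{-k}=G^{-1}\varepsilon_{-k}+O(N^{-3/2})$, and the term is a Fourier coefficient of even index of $\phi=\tr(G^{-1}Z)$. These coefficients sum to $\frac12(\phi(0)+\phi(1))+O(N^{-1/2})$. So the derivative of $\mathcal F$ along the segment is $O(N^{-1/2})$, as required. \qed

\section{A Perturbation Formula}

We use the Gaussian concentration, logarithmic Sobolev and transportation inequalities \cite{Le}. We also use the covariance identity \cite{BGH}: for independent standard Gaussian vectors $w,w'$ and $w_r=rw+\sqrt{1-r^2}\,w'$,
\[
\operatorname{Cov}(f_1,f_2)=\int_0^1\E\la\nabla f_1(w),\nabla f_2(w_r)\ra\,dr .
\]

\begin{lem}\label{l.cum}
Let $\gamma$ be a nondegenerate Gaussian measure with covariance of norm $O(1)$. Let $\cC$ be a closed convex set with nonempty interior, and $\pi$ the nearest point projection onto $\cC$. Let $\Phi$ be smooth, with $|\nabla\Phi|\le\Lambda$ on $\cC$ and $\Lambda\ge1$. Put $\tilde\Phi=\Phi\circ\pi$.
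\begin{enumerate}
\item[(a)] $\Var\tilde\Phi=O(\Lambda^2)$, and $\int_{\mathcal Z}e^{-\tilde\Phi}d\gamma\le e^{-\E\tilde\Phi+O(\Lambda^2)}\gamma(\mathcal Z)^{1/2}$ for every measurable $\mathcal Z$.
\item[(b)] Suppose also that $\|\nabla^2\Phi\|\le\delta$ on $\cC$. There is a constant $c_0$ such that, if $a:=e^{c_0\Lambda^2}\gamma(\cC^c)^{1/2}\le\frac12$, then
\[
\log\int_\cC e^{-\Phi}d\gamma=-\E\tilde\Phi+\tfrac12\Var\tilde\Phi+O(\delta\Lambda^2+a).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\tilde\Phi$ is $\Lambda$-Lipschitz. So (a) follows from Gaussian concentration and the Cauchy--Schwarz inequality.

For (b), pull back to a standard Gaussian vector $w$. This changes $\Lambda$ and $\delta$ by bounded factors. By (a) and Jensen's inequality, we may replace the integral by $\E e^{-\tilde\Phi}$. For $0\le s\le1$, let $\E_s$ denote expectation under the probability measure proportional to $e^{-s\tilde\Phi}\gamma$. The covariance identity gives
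\[
\frac d{ds}\log\E e^{-s(\tilde\Phi-\E\tilde\Phi)}=s\,\E_s\Upsilon,\qquad\Upsilon(w)=\int_0^1\la\nabla\tilde\Phi(w),\E'\nabla\tilde\Phi(w_r)\ra\,dr,
\]
where $\E'$ integrates over $w'$. It also gives $\E\Upsilon=\Var\tilde\Phi$.

Define $\Upsilon_0$ in the same way, with $(\nabla\Phi)\circ\pi$ in place of $\nabla\tilde\Phi$. These two vector fields agree in the interior of $\cC$, so $\|\Upsilon-\Upsilon_0\|_{L^2(\gamma)}=O(\Lambda^2\gamma(\cC^c)^{1/2})$. The density of $\E_s$ has $L^2$ norm $e^{O(\Lambda^2)}$. Hence replacing $\Upsilon$ by $\Upsilon_0$ costs $O(a)$.

The function $\Upsilon_0$ is $O(\delta\Lambda)$-Lipschitz. By the logarithmic Sobolev inequality, $\E_s$ has relative entropy $O(\Lambda^2)$. The transportation inequality then gives $\E_s\Upsilon_0-\E\Upsilon_0=O(\delta\Lambda^2)$. Integrate over $s$.
\end{proof}

\section{A Curvature Identity}\label{a.curv}

We evaluate (\ref{e.Q}) at a point, in linear coordinates in which $g=I$ there. Let $\tau_4=\sum\partial_j\partial_jg_{kk}$ and
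\[
\varrho_l=g^{jk}\big(\partial_jg_{kl}-\tfrac12\partial_lg_{jk}\big)=g_{lm}g^{jk}\Gamma^m_{jk}.
\]
Then $\omega_1=\alpha-\frac12\varrho$. The coordinate formulas for $\Gamma$ and for the curvature give
\[
|\Gamma|^2=\tfrac14(3\tau_1-2\tau_2),\qquad\Scal=\tau_3-\tau_4+|\Gamma|^2-|\varrho|^2,
\]
\[
\sum\partial_j\varrho_j=\tau_3-\tfrac12\tau_4-\tau_2+\tfrac12\tau_1,\qquad\operatorname{div}\alpha=\sum\partial_j\alpha_j-\la\alpha,\varrho\ra .
\]
Therefore
\begin{align*}
Q-\tfrac12\operatorname{div}\alpha-\tfrac12|\alpha|^2&=-\tfrac16\tau_2+\tfrac18\tau_3-\tfrac14\sum\partial_j\varrho_j+\tfrac18|\varrho|^2\\
&=-\tfrac18\big(\tau_3-\tau_4-|\varrho|^2\big)-\tfrac18\tau_1+\tfrac1{12}\tau_2\\
&=-\tfrac18\big(\Scal-|\Gamma|^2\big)-\tfrac16|\Gamma|^2=-W .
\end{align*}

\end{document}
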